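\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[a4paper, total={6in, 8.5in}]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{observation}{Observation}
\newtheorem{example}{Example}

\title{Pandora's Problem with Submodular Cost:\\
A Short Proof of the Fixed-Order Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In Pandora's problem, a searcher pays to inspect boxes with independent random
values and keeps the best value she finds. Berger, Ezra, Feldman and Fusco proved
that if the inspection cost is a submodular function of the set of opened boxes,
then some optimal strategy opens the boxes in a fixed order and stops by a
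threshold rule.

We give a short proof of their theorem. A single exchange argument shows that a
box that is optimal to open remains optimal when the value in hand is lowered.
The order and the thresholds follow at once. The argument treats arbitrary
distributions directly, with no discretization and no reduction to Bernoulli
boxes, and it does not need the cost to be monotone.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A searcher faces $n$ closed boxes, each holding an independent random value with
a known distribution. She opens boxes one by one and may stop whenever she likes.
She then collects the largest value she has seen and pays for her inspections.
When every box has its own price, \citet{Weitzman79} showed that she can choose
the order of inspection in advance, and use her observations only to decide when
to stop.

\citet{BEFF23} let the total price be a set function of the opened boxes. The best
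box to open next can then depend on the value already in hand, as in the
following instance from their paper.

\begin{example}
\label{ex:switch}
Box $a$ holds $12$ or $0$ with equal probability, and box $b$ always holds $10$.
Either box alone is free, but the two together cost $20$. With $10$ in hand, the
only optimal move is to open $a$. With nothing in hand, it is to open $b$. If we
add a free box that holds $10$ or $0$ with equal probability, the searcher should
open it first and let its value decide between $a$ and $b$. No fixed order is
optimal.
\end{example}

The main theorem of \citet{BEFF23} is that an optimal fixed order always exists
when the cost is submodular. The purpose of this paper is to prove that theorem
simply.

\subsection{Our Results}
\label{sec:results}

We prove the following statement, which is Theorem~4.1 of
\citet{BEFF23}.\footnote{Statement numbers and descriptions of that paper refer
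to its arXiv version.}

\medskip
\noindent\textbf{Theorem 1 (see Theorem~\ref{thm:main}):}
If the cost function is submodular, then some fixed-order strategy with
thresholds is optimal among all adaptive strategies.
\medskip

As in the original, the values are arbitrary independent non-negative random
variables with finite means. The proof takes only finite-horizon dynamic
programming for granted. It never uses monotonicity of the cost. The other
results of \citet{BEFF23}, on XOS costs and on query complexity, are separate
from this theorem and are not treated here.

\subsection{Our Techniques}
\label{sec:techniques}

The original proof first handles Bernoulli boxes. It combines an induction on the
number of boxes, an extremal choice of optimal strategy, a splitting inequality
with its own induction, and a computation over the interleaved blocks of two
lists of boxes. General distributions are then truncated, discretized and
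simulated by Bernoulli boxes. The thresholds come from a further argument. We
replace all of these stages by one lemma.

\medskip
\noindent\textbf{Lowering the value in hand.}
The lemma says that the switch in Example~\ref{ex:switch} cannot occur under a
submodular cost: a box that is optimal to open with $y$ in hand is also optimal
with any $x\le y$ in hand. So a box that stays optimal up to the highest value is
optimal whenever any box is. This box goes next in the order, and that highest
value is its threshold.

\medskip
\noindent\textbf{The exchange.}
To prove the lemma, we let a searcher who holds $x$ first play optimally as if
she held $y$. If this reveals a value above $y$, she stops. Otherwise she runs an
optimal strategy for $x$ from its beginning, reusing the values she has seen. We
cut her payoff at height $y$ and show that neither part has suffered. For the
lower part this holds in every realization. For the upper part, which carries the
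cost, it follows from one application of the submodular inequality.

\subsection{Related Work}
\label{sec:related}

The closest work is \citet{BEFF23}, and we know of no other proof of their
theorem. Two ingredients of our argument come from it. Their analysis of the two
branches that follow a Bernoulli box compares optimal strategies for two
different values in hand. Their Lemma~3.3 splits a strategy along a partition of
the boxes, replacing the boxes on the other side by ``dummies''; it concerns
Bernoulli boxes and strategies that stop at the first non-zero value.
Observation~\ref{obs:restrict} and inequality~\eqref{eq:split} below are a version
of this idea for arbitrary strategies. Stating the inequality for each
realization removes the need for an induction.

The other ingredients are classical. Varying an outside option is the method of
\citet{Whittle80} for bandit problems, and our lemma resembles his condition that
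the optimal control of a process not depend on the retirement reward. Comparing
two optimal solutions through their union and intersection is standard in
submodular optimization \citep{Topkis78}. Cutting a value into a capped part and
an excess is familiar from prophet inequalities \citep{SamuelCahn84} and from the
proof of Weitzman's theorem by \citet{KWW16}.

In neighboring models, \citet{BFLL20} obtain an optimal fixed order under tree
precedence constraints. \citet{FLV19}, extending \citet{Sidney75}, move a set of
maximum density to the front of a search with submodular cost; their problem is
to choose a permutation, so adaptivity does not arise. \citet{Choi26} reproves
Weitzman's theorem by comparing regrets, and derives index rules for bundle
search and for certain increasing inspection costs.

\section{Preliminaries}
\label{sec:prelim}

The boxes are $[n]=\{1,\dots,n\}$. Their values $V_1,\dots,V_n$ are independent,
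non-negative and have finite means. We write $V(A)=\max_{j\in A}V_j$, with
$V(\emptyset)=0$, and $z^+=\max(z,0)$. The cost is a function
$c:2^{[n]}\to\mathbb{R}$ with $c(\emptyset)=0$. A \emph{strategy} repeatedly
either opens a new box or halts, as a measurable and possibly randomized function
of what it has seen. If it opens the random set $R$, its \emph{utility} is
$\E{V(R)-c(R)}$.

A \emph{fixed-order strategy with thresholds} is given by a permutation $\sigma$
of $[n]$ and numbers $t_1,\dots,t_n\in[0,\infty]$. In round $k$ it halts if the
largest value seen so far (initially $0$) is at least $t_k$, and otherwise it
opens $\sigma(k)$.\footnote{Infinite thresholds also occur in \citet{BEFF23}, in
the proof of their Observation~1. They are needed already for two free boxes with
unbounded values. For bounded values, a large finite number serves instead.}

\paragraph{Submodular functions.}
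Let $c(A\mid S)=c(A\cup S)-c(S)$. The function $c$ is \emph{submodular} if
$c(\{j\}\mid A)\ge c(\{j\}\mid B)$ whenever $A\subseteq B$ and $j\notin B$. In
that case $c(\cdot\mid S)$ is submodular too. Also, for all $R,T\subseteq[n]$,
\begin{equation}
\label{eq:submodular}
    c(R)\;\ge\; c(R\cap T)+c(R\setminus T\mid T),
\end{equation}
as one sees by adding the boxes of $R\setminus T$ one at a time to $R\cap T$ and
to $T$.

\paragraph{States and optimal actions.}
In \emph{state} $(S,x)$, the boxes of $S$ are already open and the value in hand
is $x\ge0$. A strategy that starts there and opens $R\subseteq[n]\setminus S$ has
utility $\E{\max(x,V(R))-c(R\mid S)}$. Let $W(S,x)$ be the supremum of this
utility over all strategies, and let $W_i(S,x)$ be the supremum over those that
begin by opening box $i\notin S$. Both are finite. Both are continuous in $x$,
being suprema of $1$-Lipschitz functions. The original problem starts at
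$(\emptyset,0)$. Backward induction gives
\begin{align*}
    W(S,x)&=\max\Bigl\{x,\ \max_{i\notin S}W_i(S,x)\Bigr\},\\
    W_i(S,x)&=\E{W\bigl(S\cup\{i\},\max(x,V_i)\bigr)}-c(\{i\}\mid S).
\end{align*}
At $(S,x)$, \emph{halting is optimal} if $W(S,x)=x$, and \emph{opening $i$ is
optimal} if $W(S,x)=W_i(S,x)$. A strategy that always takes an optimal action
attains $W$. In particular, breaking ties by a fixed ranking of the actions gives
a deterministic optimal strategy from every state.

\section{Fixed-Order Optimal Strategies for Submodular Costs}
\label{sec:main}

\begin{theorem}[\citealp{BEFF23}]
\label{thm:main}
If $c$ is submodular, then some fixed-order strategy with thresholds is optimal.
\end{theorem}

We deduce the theorem from the next lemma, which is proved in
Sections~\ref{sec:setup} and~\ref{sec:proof}.

\begin{lemma}
\label{lem:lower}
Let $c$ be submodular and let $0\le x\le y$. If opening box $i$ is optimal at
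$(S,y)$, then it is optimal at $(S,x)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $S\ne[n]$. For $i\notin S$, let $X_i$ be the set of $x\ge0$ such that opening
$i$ is optimal at $(S,x)$. By Lemma~\ref{lem:lower}, these finitely many sets are
downward closed in $[0,\infty)$, so one of them, $X_{i(S)}$, contains the others.
Put $t(S)=\sup X_{i(S)}$, where $\sup\emptyset=0$.

If $x<t(S)$, then opening $i(S)$ is optimal at $(S,x)$. If $x>t(S)$, then no box
is optimal to open, so $W(S,x)=x$. By continuity, halting is optimal for every
$x\ge t(S)$.

Now set $S_0=\emptyset$ and, for $k=1,\dots,n$,
\[
    \sigma(k)=i(S_{k-1}),\qquad t_k=t(S_{k-1}),\qquad
    S_k=S_{k-1}\cup\{\sigma(k)\}.
\]
When the strategy with order $\sigma$ and thresholds $t_1,\dots,t_n$ reaches
round $k$, the set of open boxes is $S_{k-1}$. Hence it always takes an optimal
action, and it is optimal.
\end{proof}

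\subsection{Setup for Lemma~\ref{lem:lower}}
\label{sec:setup}

By deleting the boxes of $S$ and replacing $c$ with $c(\cdot\mid S)$, we may
assume that $S=\emptyset$. We run three strategies on the same values
$V_1,\dots,V_n$.

\paragraph{The strategy for $y$.}
Let $\rho$ be the optimal strategy from $(\emptyset,y)$ that opens $i$ and then
takes optimal actions, breaking ties by a fixed ranking. Let $Q$ be the set it
opens. Until $\rho$ sees a value above $y$, its value in hand stays equal to $y$.
During this time it therefore follows one deterministic list of boxes, at the end
of which it halts. Let $T$ be the (non-random) set of boxes on this list. Halting
is optimal at $(T,y)$, that is, $W(T,y)=y$. For the event $F=\{V(T)\le y\}$ we
have
\begin{equation}
\label{eq:rho}
    Q=T\ \text{ on } F,\qquad\qquad V(Q)>y\ \text{ on } F^c.
\end{equation}

\paragraph{The strategy for $x$.}
Let $\pi$ be a deterministic optimal strategy from $(\emptyset,x)$, and let $R$
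be the set it opens.

\begin{observation}
\label{obs:restrict}
Fix $A\subseteq[n]$ and condition on the values of all boxes outside $A$. Then
the values in $A$ keep their joint distribution, and $R\cap A$ is the set opened
by a strategy that opens only boxes of $A$.
\end{observation}

\begin{proof}
The first claim is independence. For the second, run $\pi$, but whenever it asks
for a box outside $A$, give it the conditioned value without opening the box.
\end{proof}

\paragraph{The combined strategy.}
The strategy $\pi'$ starts from $(\emptyset,x)$ and first runs $\rho$ to
completion, as if it held $y$. If it has seen a value above $y$, it halts.
Otherwise it runs $\pi$ from the beginning, and supplies the known value whenever
$\pi$ asks for a box that is already open. By~\eqref{eq:rho}, the set $R'$ that
$\pi'$ opens is
\begin{equation}
\label{eq:combined}
    R'=T\cup R\ \text{ on } F,\qquad\qquad R'=Q\ \text{ on } F^c.
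\end{equation}

\subsection{Proof of Lemma~\ref{lem:lower}}
\label{sec:proof}

Since $\pi'$ opens $i$ first, it suffices to show that its utility from
$(\emptyset,x)$ is at least that of $\pi$. As $x\le y$, the payoff from opening a
set $A$ is $\max(x,V(A))-c(A)=L(A)+H(A)$, where
\[
    L(A)=\min\bigl\{y,\ \max(x,V(A))\bigr\},\qquad H(A)=(V(A)-y)^+-c(A).
\]

\paragraph{The lower part.}
On $F$ we have $R'\supseteq R$, and on $F^c$ we have $L(R')=y$. In both cases
$L(R)\le L(R')$.

\paragraph{The upper part.}
Define
\[
    \Delta=(V(R\setminus T)-y)^+-c(R\setminus T\mid T).
\]
In every realization,
\begin{align}
    H(R)&\le H(R\cap T)+\Delta, \label{eq:split}\\
    H(R')&=H(Q)+\ind{F}\,\Delta. \label{eq:join}
\end{align}
Inequality~\eqref{eq:split} follows from~\eqref{eq:submodular} and
$(V(R)-y)^+\le(V(R\cap T)-y)^++(V(R\setminus T)-y)^+$.
Identity~\eqref{eq:join} is immediate from~\eqref{eq:combined} on $F^c$. On $F$
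no value in $T$ exceeds $y$, so both of its sides equal
$(V(R\setminus T)-y)^+-c(T\cup R)$.

Next we apply Observation~\ref{obs:restrict} to $T$ and to its complement,
recalling that $\max(y,v)=y+(v-y)^+$. Conditioned on the values outside $T$, the
set $R\cap T$ is opened by a strategy, whose payoff from $(\emptyset,y)$ is
$y+H(R\cap T)$. This strategy is no better than $\rho$. Averaging over the
conditioned values gives
\begin{equation}
\label{eq:inside}
    \E{H(R\cap T)}\le W(\emptyset,y)-y=\E{H(Q)}.
\end{equation}
Conditioned on the values in $T$, the set $R\setminus T$ is opened by a strategy
that is available from $(T,y)$, where its payoff is $y+\Delta$. Hence
$\E{\Delta\mid (V_j)_{j\in T}}\le W(T,y)-y=0$. The event $F$ is determined by the
values in $T$, so $\E{\ind{F^c}\,\Delta}\le0$. Equivalently,
\begin{equation}
\label{eq:outside}
    \E{\Delta}\le\E{\ind{F}\,\Delta}.
\end{equation}
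Combining \eqref{eq:split}--\eqref{eq:outside},
\[
    \E{H(R)}\;\le\;\E{H(R\cap T)}+\E{\Delta}
    \;\le\;\E{H(Q)}+\E{\ind{F}\,\Delta}\;=\;\E{H(R')}.
\]

Adding the two parts, we obtain
\[
    W(\emptyset,x)=\E{L(R)+H(R)}\le\E{L(R')+H(R')}\le W_i(\emptyset,x).
\]
Thus opening $i$ is optimal at $(\emptyset,x)$. This proves
Lemma~\ref{lem:lower}, and with it Theorem~\ref{thm:main}. \qed

\section{Conclusion and Future Directions}
\label{sec:conclusion}

Under a submodular cost, lowering the value in hand never makes an optimal box
suboptimal, and this fact alone yields an optimal fixed order with thresholds.
The same order and thresholds are optimal for every initial value in hand.
Appendix~\ref{app:bernoulli} shows that the lemma also recovers the sharper
description that \citet{BEFF23} give for Bernoulli boxes.

The order is defined through $W$, so the proof gives no efficient algorithm; the
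query lower bound of \citet{BEFF23} rules one out in general. The proof also
relies on the past observations being summarized by a single number. It would be
interesting to know what remains of the exchange when the searcher may keep
several boxes.

\appendix

\section{Bernoulli Instances}
\label{app:bernoulli}

Nothing in this appendix is needed for Theorem~\ref{thm:main}. In a
\emph{Bernoulli instance}, each $V_j$ takes values in $\{0,v_j\}$. An
\emph{impulsive} strategy is a list of boxes, opened in order until a non-zero
value appears or the list ends. The next statement is Theorem~3.1 of
\citet{BEFF23}. The induction and the final swap are theirs, and
Lemma~\ref{lem:lower} replaces the rest of their argument.

\begin{corollary}
A Bernoulli instance with a monotone submodular cost has an impulsive optimal
strategy.
\end{corollary}

\begin{proof}
We use induction on $n$. By monotonicity, boxes whose value is almost surely zero
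can be deleted from any instance. If halting is optimal at $(\emptyset,0)$, take
the empty list. Otherwise let $r$ be an optimal first box.

Up to the additive constant $x$, the problem from a state $(S,x)$ is the
Bernoulli instance with values $(V_j-x)^+$, $j\notin S$, and cost
$c(\cdot\mid S)$. By induction, some list $P$ is optimal from $(\{r\},v_r)$, with
$v_j>v_r$ for all $j\in P$. We may drop from $P$ the boxes that are reached with
probability zero. Likewise, some list $P'$ is optimal from $(\{r\}\cup P,0)$.

An action that an optimal strategy takes at a state reached with positive
probability is optimal there. So each opening along $P$ is optimal with $v_r$ in
hand and, by Lemma~\ref{lem:lower}, also with $0$ in hand. A non-zero value in
$P$ leads to the same state in both cases, and halting is optimal at that state.
It is therefore optimal to open $r$, then run $P$ regardless of $V_r$, and then
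run $P'$ if all values so far are zero. In every realization, the impulsive
strategy $(P,r,P')$ collects the same value and opens a subset of the same boxes.
By monotonicity it is optimal too.
\end{proof}

\end{document}
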